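\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathbb U}\newcommand{\Tw}{\mathsf T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}\newcommand{\cF}{\mathcal F}\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\widehat\otimes_\pi}
\newcommand{\full}[1]{\widehat\otimes_{\pi}^{\,#1}}
\newcommand{\sym}[1]{\widehat\otimes_{\pi}^{\,#1,s}}
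\newcommand{\pol}[1]{\widehat\otimes_{\pi_s}^{\,#1,s}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strong subdifferentiability of projective tensor products]{Strong subdifferentiability of projective tensor products of $\ell_p$ and $c_0$ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which projective tensor products of the spaces $\ell_p$ and $c_0$ have a strongly subdifferentiable (SSD) norm, for any number of factors and over both scalar fields. We do the same for the preduals of the spaces of homogeneous polynomials and of symmetric multilinear forms. The answer differs from the one for the weak-star Kadec--Klee property. The $n$-fold projective power of $c_0$ is SSD exactly when $n\le 2$ in the real case and $n\le3$ in the complex case, although at both thresholds the dual fails that property. A product of three or more factors, one of which is $\ell_p$, is never SSD, even when it is reflexive. The thresholds for $c_0$ come from an obstruction of approximation-property type. The same construction shows that the Banach space of Schur multipliers fails the approximation property.
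\end{abstract}

\subjclass[2020]{Primary 46B20, 46B28; Secondary 46G25}
\keywords{Strong subdifferentiability; projective tensor product; homogeneous polynomial; weak-star Kadec--Klee property; approximation property}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide when a projective tensor product of classical sequence spaces is \emph{strongly subdifferentiable} (SSD). A Banach space $W$ is SSD if, for each $u\in S_W$, the limit $\lim_{t\to0^+}(\|u+th\|-1)/t$ is uniform in $h\in B_W$. For a tensor product this is a local Bishop--Phelps--Bollob\'as property: a multilinear form which almost norms a tensor must be close to a form which norms it.

Dantas, Kim, Lee and Mazzitelli \cite{DKLM} deduced from a theorem of Dilworth and Kutzarova \cite{DK} that $\ell_p\pten\ell_q$ is SSD for $2<p,q<\infty$. They also noted that it is not SSD when $1/p+1/q\ge1$, since it then contains $\ell_1$. Dantas, Jung, Mazzitelli and Rodr\'iguez \cite{DJMR} took up the problem in arbitrary degree. They settled it for the dual spaces, showing for instance that $\mathcal P(^n\ell_p)$ is SSD if and only if $n<p$, and they obtained results at elementary tensors for the preduals. Rueda Zoca found a necessary condition \cite{RZ1}, which for $\ell_p\pten\ell_q$ amounts to reflexivity, and examples with a finite-dimensional factor \cite{RZ2}. Recently Dantas and Rodr\'iguez \cite{DR} proved that complex two-fold products of $c_0$ and $\ell_p$, $p>2$, and of many other lattices, are SSD.

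These examples with infinite-dimensional factors were all obtained by showing that the dual has the weak-star Kadec--Klee property ($w^*$-KK). By \cite{DR}, that property fails in every degree $n\ge3$. Its failure does not decide strong subdifferentiability, so the problem remained open in higher degrees and in several two-fold cases. We solve it. Write $X_p=\ell_p$ for $1\le p<\infty$ and $X_\infty=c_0$.

\begin{main}\label{A}
Let $n\ge2$ and $p_1,\dots,p_n\in[1,\infty]$. The space $X_{p_1}\pten\cdots\pten X_{p_n}$ over $\K$ is SSD if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\K=\R$, $n=2$ and $2<p_1,p_2<\infty$.
\item $\K=\C$, $n=2$ and $2<p_1,p_2\le\infty$.
\item $\K=\R$, $n=2$ and $p_1=p_2=\infty$.
\item $\K=\C$, $n=3$ and $p_1=p_2=p_3=\infty$.
\end{enumerate}
\end{main}

Let $\sym nX$ and $\pol nX$ be the canonical preduals of the spaces of symmetric $n$-linear forms and of $n$-homogeneous polynomials on $X$.

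\begin{main}\label{B}
Let $n\ge2$ and $1\le p\le\infty$. The space $\sym nX_p$ is SSD if and only if either $n=2$ and $p>2$, or $\K=\C$, $n=3$ and $p=\infty$. The space $\pol nX_p$ is SSD if and only if $\K=\C$ and one of these two conditions holds.
\end{main}

The sufficiency of (a) and (b), its symmetric counterparts, and the failure when $\sum1/p_i\ge1$ are the known parts. Cases (c) and (d) lie beyond the Kadec--Klee method. For (d) this is shown in \cite{DR}, and for (c) it is shown by the forms $\frac12(x_1+x_2)y_1+\frac12(x_1-x_2)y_m$. On the negative side, the reflexive spaces $\ell_3\pten\ell_2$ and $\full3\ell_p$, $3<p<\infty$, are not SSD. In particular the necessary condition of \cite{RZ1} is not sufficient.

Here is the reason for this pattern. When the $w^*$-KK fails, part of an almost norming form can escape to distant coordinates, and one has to fit that part exactly under the norm. This can be done if it escapes in a single $c_0$ variable. It cannot always be done if it escapes in an $\ell_p$ variable. If it escapes in two $c_0$ variables, one has to correct approximate solutions of linear systems whose unknowns are bilinear forms on $c_0$. We show that this is impossible, by a construction modelled on those of Enflo \cite{En} and Szankowski \cite{Sz}. Two variables can first escape in degree three over $\R$ and in degree four over $\C$.

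Section \ref{prelim} fixes notation and some tools. Section \ref{pos} contains the positive results, and Section \ref{lp} the negative results with an $\ell_p$ factor. The unstable linear system is built in Section \ref{unstable} and applied to powers of $c_0$ in Section \ref{czero}. Theorems \ref{A} and \ref{B} are assembled in Section \ref{class}. Section \ref{remarks} treats finite-dimensional factors and Schur multipliers.

\section{Notation and preliminaries}\label{prelim}

The letters $C,c$ denote positive constants which may change from line to line, and $\sgn0=0$. We put $\U=\{\pm1\}$ if $\K=\R$ and $\U=\{\pm1,\pm\ii\}$ if $\K=\C$.

For $u\in S_W$ let $D(u)=\{T\in B_{W^*}:T(u)=1\}$. By \cite[Theorem 1.2]{FP}, $W$ is SSD if and only if, for every $u\in S_W$,
\begin{equation}\label{FP}
\limsup_n\|T_n\|\le1\ \text{ and }\ T_n(u)\to1\quad\Longrightarrow\quad\dist(T_n,D(u))\to0 .
\end{equation}
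The property passes to closed subspaces, and $\ell_1$ does not have it \cite{FP}.

\subsection{Contact points}
Let $a$ be a strictly positive probability on a countably infinite set. We write $X_p(a)=L_p(a)$ for $p<\infty$ and $X_\infty(a)=c_0$, so that $X_p(a)$ is isometric to $X_p$. The vector $e_j$ is the indicator of $\{j\}$. We denote by $\B$ the unit ball of $\ell_\infty$ over the relevant index set, with the product topology.

By the Bogdanowicz--Pe\l czy\'nski theorem (see \cite{Di}), every multilinear form or homogeneous polynomial on $c_0$ is the norm limit of its finite sections. The inclusion $c_0\to X_p(a)$ is contractive. Hence an $n$-linear form $T$ on a product of such spaces defines a continuous function on $\B^n$, bounded by $\|T\|$. A \emph{contact point} of $T$ is a point of $\B^n$ at which $T$ takes the value $\|T\|$.

A random point $(x^1,\dots,x^n)$ of $\B^n$ is \emph{admissible} if the moments $\E[x^1_{j_1}\cdots x^n_{j_n}]$ are the coefficients of an element $u$ of the projective tensor product. We call $u$ its \emph{mean}. Passing to the limit from finite sections gives $T(u)=\E\,T(x^1,\dots,x^n)$ for all $T$. Thus $\|u\|\le1$, and \emph{if $T(u)=\|T\|$, then every point in the support of the distribution is a contact point of $T$}.

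\begin{lemma}\label{contact}
Let each of $X,Z$ be complex $c_0$ or a space $X_p(a)$ with $1<p<\infty$. Let $(x,z)$ be a contact point of a norm-one bilinear form $A$ on $X\times Z$. Put $\alpha_j=x_jA(e_j,z)$ and $\beta_l=z_lA(x,e_l)$.
\begin{enumerate}[\rm(a)]
\item $\alpha_j\ge0$ and $\sum_j\alpha_j=1$. If $X=X_p(a)$ with $p<\infty$, then $\alpha_j=a_j$.
\item $|\re(x_jz_lA(e_j,e_l))|\le C\sqrt{\alpha_j\beta_l}$, where $C$ depends only on the exponents.
\item Suppose that $(x^t,z'+te_m)$ is a contact point for each $t\in\U$, and that $x^t_j$ is nonzero and independent of $t$. Then $A(e_j,e_m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $A(\cdot,z)$ is a norming functional of $x$. For (b) put $\kappa=x_jz_lA(e_j,e_l)$. Then
\[A(x+sx_je_j,z+tz_le_l)=1+\alpha_js+\beta_lt+\kappa st.\]
In the complex case take $s=e^{\ii\sigma}-1$ and $t=e^{\ii\tau}-1$. The second-order terms of the real part give $\alpha_j\sigma^2+\beta_l\tau^2+2\sigma\tau\re\kappa\ge0$. In the real case both exponents are finite, and for small $s,t$ the displayed expression is at most $(1+\alpha_js+C\alpha_js^2)(1+\beta_lt+C\beta_lt^2)$. Hence $|\kappa-\alpha_j\beta_l|\le2C\sqrt{\alpha_j\beta_l}$. This proves (b). In (c), part (a) shows that $x^t_jA(e_j,z')+tx^t_jA(e_j,e_m)$ is real for all four values of $t$ if $\K=\C$, and is independent of $t$ if $\K=\R$.
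\end{proof}

\subsection{Two constructions with signs}
A \emph{tower} is a copy of $\Tw=\{0\}\cup(\N\times\{1,2,3\})$. The index $0$ has level $0$, and $(k,l)$ has level $k\ge1$. Put
\[d_k(x)=x_{k,1}+x_{k,2}+x_{k,3},\qquad g(x)=x_0+\sum_{k\ge1}2^{-k}d_k(x).\]
If $x\in\{\pm1\}^{\Tw}$, there are unique signs $s_k,s_k'$ with $d_k(x)=s_k-2s_k'$, and we put $s_0=x_0$. Every choice of these signs occurs. The \emph{defects} $\Delta_k(x)=s_k-s'_{k+1}\in\{0,\pm2\}$, $k\ge0$, are odd functions of at most six coordinates, and
\begin{equation}\label{defect}
g(x)=\sum_{k\ge0}2^{-k}\Delta_k(x).
\end{equation}
A sign vector is \emph{perfect} if all its defects vanish. A \emph{random perfect vector} is obtained by choosing the $s_k$ independently and uniformly, and then each triple uniformly among those with sum $s_k-2s_{k-1}$. It is symmetric, its support consists of all perfect vectors, and its levels $\le k$ are independent of its levels $\ge k+2$.

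\begin{lemma}\label{tower}
If $\phi\in\ell_1(\Tw)$ vanishes on all perfect vectors, then $\phi=\phi(e_0)g$.
\end{lemma}

\begin{proof}
Permuting a triple preserves perfection, so $\phi$ has a single coefficient $\phi_k$ on level $k$. Then $\phi_0s_0+\sum_{k\ge1}\phi_k(s_k-2s_{k-1})=0$ for all signs, whence $\phi_k=2\phi_{k+1}$.
\end{proof}

\begin{lemma}\label{cube}
Let $1\le q<2$ and let $h$ be an even real function on $\{\pm1\}^N$. There are $C_h>0$ and a linear map $S$ from $\R^N$ into a finite-dimensional $\ell_q$ such that $\|Sx\|^q=C_h-h(x)$ on $\{\pm1\}^N$.
\end{lemma}

\begin{proof}
Take one $x$ from each antipodal pair of sign vectors. The functions $t\mapsto|\langle t,x\rangle|^q$ on $\R^N$ are linearly independent, because they fail to be $C^2$ on different hyperplanes. Hence the functions $x\mapsto|\langle t,x\rangle|^q$, $t\in\R^N$, span all even functions on $\{\pm1\}^N$. The sum of such a function over all sign changes of $t$ is constant. So, modulo constants, the cone they generate equals their span. Positive constants can be added by using $|x_1|^q$.
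\end{proof}

\section{Positive results}\label{pos}

We first show that at most one variable can escape. Let $\pi_N$ be the projection onto the first $N$ coordinates. For a polynomial or bilinear form $Q$ on $c_0$, let $Q^{N,k}$ be the part of $Q$ which has degree $k$ in the coordinates beyond $N$. In the complex case $\|Q^{N,k}\|\le\|Q\|$ by Cauchy's inequality. The proof of (b) below adapts the imaginary perturbation used in \cite[Section 3]{DR}.

\begin{lemma}\label{conc}
Let $\|Q\|\le1$ and $\|Q^{N,0}\|\ge1-\eta$, where $0<\eta\le1$.
\begin{enumerate}[\rm(a)]
\item If $Q$ is a bilinear form on $c_0$, then $\|Q^{N,2}\|\le\eta$.
\item If $Q$ is a $3$-homogeneous polynomial on complex $c_0$, then $\|Q^{N,2}\|+\|Q^{N,3}\|\le C\sqrt\eta$, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Averaging over a common sign change of all coordinates beyond $N$ gives $\|Q^{N,0}\|+\|Q^{N,2}\|=\|Q^{N,0}+Q^{N,2}\|\le1$.

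(b) Let $x,y\in B_{c_0}$ with $\pi_Nx=x$ and $\pi_Ny=0$. Wiener's inequality says that $|c_k|\le1-|c_0|^2$ for $k\ge1$ whenever $\sum c_k\zeta^k$ is bounded by $1$ on the disc. Applied to $Q(x+\zeta y)$, it gives
\[|Q^{N,k}(x+y)|\le2(1-|Q(x)|)\qquad(k\ge1).\]
Choose $v\in\C^N$ with unimodular coordinates and $Q(v)\ge1-\eta$. Taking $x=v$ gives $\|Q^{N,3}\|\le2\eta$. The map $\phi(x)=Q^{N,2}(x+y)$ is linear on $\C^N$. Let $h=(\theta_jv_j)$ with $\theta_j\in[-1,1]$, and let $x_\pm=(v\pm\ii th)/\sqrt{1+t^2}\in B_{c_0}$, where $t=\sqrt\eta$. The terms which are odd in $t$ cancel, so $|Q(x_+)+Q(x_-)-2Q(v)|\le Ct^2$. Therefore
\[t|\phi(h)|\le|\phi(x_+)|+|\phi(x_-)|\le C\eta.\]
Every point of $B_{\ell_\infty^N}$ has the form $h+\ii h'$ with $h,h'$ as above. Hence $\|Q^{N,2}\|\le C\sqrt\eta$.
\end{proof}

The next lemma turns an asymptotic bound into an exact one. It uses the familiar device of grouping coordinates by direction, which also underlies the uniform approximation property of $L_1$ \cite{PR}.

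\begin{lemma}\label{dom}
Let $E$ be separable, let $(L_n)$ be a bounded sequence in $\mathcal L(E,\ell_1)$, and let $\eps>0$. Suppose that $\limsup_n\|L_n-L_n\Pi\|\le\eps$ for some finite-rank operator $\Pi$ on $E$. Then, after passing to a subsequence, there are $L_n'\in\mathcal L(E,\ell_1)$ such that $\limsup_n\|L_n-L_n'\|\le3\eps$ and
\[\|L_n'v\|\le\liminf_m\|L_mv\|\qquad\text{for all $n$ and all }v\in E.\]
\end{lemma}

\begin{proof}
The functionals $\phi_{n,j}=e_j^*L_n\Pi$ lie in the finite-dimensional space $F=\Pi^*E^*$. So there is $M>0$ with $\sum_j\|\phi_{n,j}\|\le M$ for all $n$. Split $S_F$ into $d$ sets of diameter at most $\eps/M$. Let $I_{n,k}$ consist of those $j$ for which $\phi_{n,j}\neq0$ and $\phi_{n,j}/\|\phi_{n,j}\|$ lies in the $k$th set. Define contractions $\Sigma_n:\ell_1\to\ell_1^d$ and $V_n:\ell_1^d\to\ell_1$ by
\[(\Sigma_ny)_k=\sum_{j\in I_{n,k}}y_j,\qquad V_ne_k=\frac{\sum_{j\in I_{n,k}}\|\phi_{n,j}\|e_j}{\sum_{j\in I_{n,k}}\|\phi_{n,j}\|},\]
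with $V_ne_k=0$ if $I_{n,k}$ is empty. The $j$th coordinate of $V_n\Sigma_nL_n\Pi$ is within $\eps\|\phi_{n,j}\|/M$ of $\phi_{n,j}$. Hence $\|L_n\Pi-V_n\Sigma_nL_n\Pi\|\le\eps$.

Pass to a subsequence along which $\Sigma_nL_n$ converges pointwise to some $\Psi:E\to\ell_1^d$. Then $\|\Psi v\|\le\liminf_m\|L_mv\|$, $\|\Psi-\Psi\Pi\|\le\eps$ and $\|(\Sigma_nL_n-\Psi)\Pi\|\to0$. Take $L_n'=V_n\Psi$.
\end{proof}

\begin{theorem}\label{positive}
The complex space $\pol3c_0$ and the real space $c_0\pten c_0$ are SSD.
\end{theorem}

\begin{proof}
Let $\|u\|=1$, $\|P_n\|\le1$, $P_n(u)\to1$ and $\eps>0$. It suffices to find a subsequence with $\limsup_n\dist(P_n,D(u))\le6\eps$. We may assume that $P_n\to P$ weak-star, so that $P\in D(u)$. Choose $N_n\to\infty$ so slowly that $\|P_n^{N_n,0}-P\|\to0$. By Lemma \ref{conc},
\begin{equation}\label{split}
\|P_n-P-P_n^{N_n,1}\|\to0.
\end{equation}
We have $\lim_N\lim_n\|P_n^{N,0}\|=1$. By the same lemma we can therefore fix $N$ such that, for large $n$, the part of $P_n$ of degree at least two beyond $N$ has norm at most $\eps$.

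In the complex case write $P_n^{N_n,1}(x)=\langle L_n(x\otimes x),x\rangle$. Here $L_n:\pol2c_0\to\ell_1$, and $L_n(x\otimes x)$ depends on the first $N_n$ coordinates of $x$ and is supported on the others. An operator of this kind has the same norm as the associated polynomial. Put $\Pi=\pi_N\otimes\pi_N$. The operator $L_n-L_n\Pi$ corresponds to $(P_n^{N,2}+P_n^{N,3})^{N_n,1}$, so its norm is at most $\eps$ for large $n$. Optimizing over the coordinates beyond $N_n$ and using \eqref{split}, we get
\[|P(x)|+\limsup_n\|L_n(x\otimes x)\|\le1\qquad(x\in B_{c_0}).\]
Let $L_n'$ be given by Lemma \ref{dom}. Both polynomials $P(x)\pm\langle L_n'(x\otimes x),x\rangle$ have norm at most one. Their average is in $D(u)$, so both are in $D(u)$. The one with the plus sign is within $3\eps+o(1)$ of $P_n$.

In the real case write $P_n^{N_n,1}(x,y)=\langle L_nx,y\rangle+\langle M_ny,x\rangle$, where $L_n,M_n:c_0\to\ell_1$ map the first $N_n$ coordinates to the others. Now $L_n-L_n\pi_N$ and $M_n-M_n\pi_N$ are restrictions of $P_n^{N,2}$, and
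\[|P(x,y)|+\limsup_n(\|L_nx\|+\|M_ny\|)\le1\qquad(x,y\in B_{c_0}).\]
Apply Lemma \ref{dom} to $(L_n)$ and then to $(M_n)$. As before, the form $P(x,y)+\langle L_n'x,y\rangle+\langle M_n'y,x\rangle$ lies in $D(u)$. It is within $6\eps+o(1)$ of $P_n$.
\end{proof}

\section{Negative results with an $\ell_p$ factor}\label{lp}

In this section $1<p<\infty$ and $1/p+1/q=1$. We perturb a norming form in one distant coordinate, as in \cite[Section 5]{DR}. The work lies in keeping the perturbation away from \emph{every} norming form.

\begin{lemma}\label{crit}
Let $u\in S_{E\pten\ell_p}$, $T\in D(u)\subseteq\mathcal L(E,\ell_q)$, $B\in E^*$ and $v\in E$, with $\re B(v)\ne0$. Let $\mathbb M\subseteq\N$ be infinite. Suppose that
\begin{enumerate}[\rm(i)]
\item $(T,B):E\to\ell_q\oplus_q\K$ is a contraction;
\item $\|e_m^*T\|\to0$ along $\mathbb M$;
\item $\re e_m^*(T'v)=0$ for all $T'\in D(u)$ and $m\in\mathbb M$.
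\end{enumerate}
Then $E\pten\ell_p$ is not SSD.
\end{lemma}

\begin{proof}
The operators $T_m=T+B\otimes e_m$, $m\in\mathbb M$, tend weak-star to $T$ and satisfy $\|T_m\|\le1+\|e_m^*T\|$. But $\dist(T_m,D(u))\ge|\re B(v)|/\|v\|$, so \eqref{FP} fails.
\end{proof}

\subsection{Two factors}

\begin{proposition}\label{small}
Let $p\le2$, and let $X$ be complex $c_0$ or $\ell_r$ with $q\le r<\infty$. Then $X\pten\ell_p$ is not SSD.
\end{proposition}

\begin{proof}
Realize $\ell_p$ as $X_p(b)$ with $b_m=2^{-m-1}$, $m\ge0$. Realize $X$ with the same weights, except that the atom $0$ is split into two equal atoms $0$ and $0'$. Put
\[T(x,z)=b_0\frac{x_0+x_{0'}}2z_0+\sum_{m\ge1}b_mx_mz_m,\qquad B(x)=b_0^{1/q}\,\frac{x_0-x_{0'}}2 .\]
Clarkson's inequality gives (i), and (ii) holds unless $r=q$. If $r=q$, the product contains $\ell_1$ isometrically and we are done. Let $\xi_m$ be independent and uniform on $\U$. Then $x=(1,1,\xi_1,\xi_2,\dots)$, $z=(1,\bar\xi_1,\bar\xi_2,\dots)$ is a random contact point of $T$. It is admissible, with mean $u=(e_0+e_{0'})\otimes e_0+\sum_{m\ge1}e_m\otimes e_m$. Lemma \ref{contact}(c) gives (iii) with $v=e_0$ and $\mathbb M=\{m\ge1\}$.
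\end{proof}

\begin{proposition}\label{realtwo}
The real space $c_0\pten\ell_p$ is not SSD.
\end{proposition}

\begin{proof}
For $x\in\{\pm1\}^{\Tw}$ put $\gamma(x)=\sum_k2^{-kq}|\Delta_k(x)|$ if $q<2$, and $\gamma(x)=g(x)^2$ if $q\ge2$. By \eqref{defect}, $|g|^q\le C\gamma$. Moreover, $\gamma(x)=o(2^{-k})$ if $\Delta_k$ is the only nonzero defect of $x$.

There is an operator $S:c_0(\Tw)\to\ell_q$, extending continuously to $\B$, such that $\|Sx\|^q+\gamma(x)$ is constant on sign vectors. For $q<2$, apply Lemma \ref{cube} to each $|\Delta_k|$ and take the direct sum with weights $2^{-k}$. For $q\ge2$, use the coordinates $(2^{1-q}g(e_i)g(e_j))^{1/q}(x_i-x_j)$, $i\ne j$. For $w=(x,\xi)\in c_0(\Tw)\oplus_\infty c_0$ put
\[Tw=\kappa\,\big(Sx,(2^{-m}\xi_m)_m\big)\in\ell_q\oplus_q\ell_q,\]
where $\kappa>0$ is chosen so that $\|Tw\|^q=1-\kappa^q\gamma(x)$ on sign vectors. Let $\mathbb M$ be the set of coordinates of the second summand. Then (i) and (ii) hold for $B=\delta g$ with $\delta>0$ small.

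Let $x$ be a random perfect vector and $\xi$ an independent sequence of independent uniform signs. Write $J(y)\in S_{\ell_p}$ for the norming functional of $y\ne0$. The coordinates of $w$ are weakly null in $L_2$, so $\E[wf]\in c_0$ for every bounded random variable $f$. Approximating $J(Tw)$ uniformly by simple functions, we see that $u=\E[w\otimes J(Tw)]$ belongs to $c_0\pten\ell_p$. Clearly $\|u\|=T(u)=1$.

Let $T'\in D(u)$. Then $\langle T'w,J(Tw)\rangle=1$ on the support of $w$, so $T'w=Tw$ there by strict convexity. Lemma \ref{tower} gives $T'=T+g\otimes h$ for some vector $h$. Fix $w=(x,\xi)$ in the support. Changing $x$ on the levels $\ge k$, we obtain $w^k_\pm$ whose only nonzero defect is $\Delta_k=\pm2$. Then
\[1\ge\|T'w_\pm^k\|\ge\|Tw_\pm^k\|\pm2^{1-k}\langle h,J(Tw^k_\pm)\rangle,\qquad\|Tw^k_\pm\|=1-o(2^{-k}).\]
Letting $k\to\infty$ gives $\langle h,J(Tw)\rangle=0$. Changing the sign of $\xi_m$ shows that $h$ vanishes on $\mathbb M$. Thus (iii) holds with $v=e_0$.
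\end{proof}

\subsection{Three factors}
We choose weights for which $g$ is unbounded on $L_2$ but bounded on $L_t$ for some $t$ slightly larger than $2$. The first fact gives (iii), and the second gives (i).

\begin{theorem}\label{three}
Let $2<p<\infty$, $2<r,s\le\infty$ and $1/p+1/r+1/s<1$. If $\K=\R$, assume that $r,s<\infty$. Then $X_r\pten X_s\pten\ell_p$ is not SSD.
\end{theorem}

\begin{proof}
Choose finite $r'\in(2,r]$ and $s'\in(2,s]$ with $\nu=1-1/p-1/r'-1/s'>0$. Put $\rho=\min(r',s')$, $\vartheta=1-2/p$ and $\mu=\vartheta/2+(1-\vartheta)/\rho$. Since $\mu<1/2$, we can fix $0<\theta<1/4$ with $\theta^{-\mu}<2$.

Let $J$ consist of $\Tw$ and two further indices $c_k,f_k$ of each level $k\ge1$. In formulas we read $c_{k-1}$ as $0\in\Tw$ when $k=1$. Put $\theta_j=\theta^k$ for $j$ of level $k$. Consider the triples $(*,j,j)$, $j\in J$, and $(j,*,j)$, $j\in\Tw$, with probabilities proportional to $\theta_j$. Realize the three spaces $X,Y,Z$ with the three marginals as weights. Their index sets are $\{*\}\cup\Tw$, $\{*\}\cup J$ and $J$, and the weight of $j$ is comparable to $\theta_j$. Let $T_0(x,y,z)$ be the average of $x_iy_jz_l$ over the triples $(i,j,l)$. For a small $\eps>0$ put
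\[\psi_k(y)=d_k(y)-y_{c_k}+2y_{c_{k-1}},\qquad T=T_0-\eps\,x_*\sum_{k\ge1}\theta^k\psi_k(y)\psi_k(z).\]
We apply Lemma \ref{crit} with $\mathbb M=\{f_k:k\ge1\}$, $B=\delta\,g\otimes\psi_1$ and $v=e_0\otimes e_0$, so that $B(v)=2\delta$. Condition (ii) holds because $\|T(\cdot,\cdot,e_m)\|/\|e_m\|\le C\theta_m^{1-1/p-1/s}$ for $m\in\mathbb M$.

\emph{Condition (i).} For $a\ge0$ and $b,b'\in\K$ we have
\[\frac{a^{r'}}{r'}+\frac{|b|^{s'}}{s'}+\frac{|b'|^p}p+\nu-\re(abb')\ \ge\ c\big((a-1)^2+|b-\bar b'|^2\big),\]
and the same with $r'$ and $s'$ interchanged. Indeed, by Young's inequality the left side is nonnegative, and it vanishes only if $a=|b|=bb'=1$. At these points its Hessian in the variables $\log a$, $\log|b|$, $\log|b'|$, $\arg(bb')$ is positive definite. At infinity it grows faster than quadratically.

Let $x,y,z$ be in the unit balls, with $x_*,y_*\ge0$. Put $\gamma_0=1-\re T_0(x,y,z)$ and $\gamma=1-\re T(x,y,z)$. Averaging the last inequality over the triples gives
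\begin{equation}\label{stab}
(x_*-1)^2+\sum_{j\in J}\theta_j|y_j-\bar z_j|^2+\sum_{j\in\Tw}\theta_j|x_j-y_j|^2\le C\gamma_0 .
\end{equation}
Let $\Psi=\sum_k\theta^k|\psi_k(y)|^2$. Both $\Psi$ and $x_*$ are bounded, so \eqref{stab} and Cauchy--Schwarz give
\[\re\Big(x_*\sum_k\theta^k\psi_k(y)\psi_k(z)\Big)\ge\Psi-C\sqrt{\Psi\gamma_0}\ge\Psi/2-C\gamma_0 .\]
For small $\eps$ it follows that $\gamma\ge c(\gamma_0+\Psi)$. In particular $\|T\|\le1$.

Next, $g(x)=g(x-y)+\sum_{k\ge1}2^{-k}\psi_k(y)$. The number $|\psi_k(y)|$, and each $|x_j-y_j|$ of level $k$, is at most
\[C\min(\gamma^{1/2}\theta^{-k/2},\theta^{-k/\rho})\le C\gamma^{\vartheta/2}\theta^{-k\mu}.\]
Hence $|g(x)|\le C\gamma^{1/2-1/p}$. Since $|\psi_1(y)|\le C\gamma^{1/2}$, we get $|g(x)\psi_1(y)|^q\le C\gamma$. Minimizing over $z$ yields $|g(x)\psi_1(y)|^q\le C(1-\|T(x,y,\cdot)\|^q)$. This does not depend on the phases of $x$ and $y$, so (i) holds for small $\delta>0$.

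\emph{The tensor.} Let $\xi$ be a random perfect vector on $\Tw$. Extend it to $J$ by $\xi_{c_k}=s_k$ and by independent variables $\xi_{f_k}$, uniform on $\U$. Then $\psi_k(\xi)=0$, so
\[x=e_*+\xi|_{\Tw},\qquad y=e_*+\xi,\qquad z=\bar\xi\]
is a random contact point of $T$. Since $\xi$ is symmetric, its only nonzero moments are the numbers $\E[\xi_j\bar\xi_l]$, at the positions $(*,j,l)$ and $(j,*,l)$. These vanish if the levels of $j$ and $l$ differ by more than one. As $\sum_l\|e_l\|_Z<\infty$, the point is admissible. Let $u$ be its mean.

\emph{Condition (iii).} Let $T'\in D(u)$, and put $\alpha_j=x_jT'(e_j,y,z)\ge0$ for $j\in\Tw$. We claim that $\E\alpha_j\le C\theta_j$. We have
\[\E\alpha_j=\sum_l\E[\xi_j\bar\xi_l]\,\re T'(e_j,e_*,e_l).\]
The number of nonzero terms is bounded, and in each of them $\xi_l=\pm1$ and $\theta_l\le C\theta_j$. Since $\E y=e_*$, Lemma \ref{contact} applied to $T'(\cdot,y,\cdot)$ gives $|\re T'(e_j,e_*,e_l)|\le C(\theta_l\,\E\alpha_j)^{1/2}$ for these $l$. The claim follows.

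Fix $m\in\mathbb M$ and let $\phi=T'(\cdot,e_0,e_m)$. Lemma \ref{contact}(c), applied to $T'(x,\cdot,\cdot)$, shows that $\phi(e_*\pm\xi|_{\Tw})=0$. By Lemma \ref{tower}, $\phi(e_j)=2^{-k}\phi(e_0)$ for $j\in\Tw$ of level $k$. On the other hand, Lemma \ref{contact}(b) applied to $T'(\cdot,\cdot,z)$ gives $|\re T'(e_j,e_0,z)|\le C\sqrt{\alpha_j}$. The vector $\E[(\re\xi_m)z]$ equals $e_m$ or $e_m/2$. Hence
\[2^{-k}|\re\phi(e_0)|=|\re\phi(e_j)|\le C(\E\alpha_j)^{1/2}\le C\theta^{k/2}\]
for all $k$. As $\theta<1/4$, we conclude that $\re\phi(e_0)=0$.
\end{proof}

\section{An unstable linear system for bilinear forms}\label{unstable}

Let $\cZ=(c_0\pten c_0)^*$ be the space of bilinear forms on $c_0$, over either field.

\begin{theorem}\label{system}
There are a disjoint union $I=\bigcup_kI_k$ of finite sets with $|I_k|\ge2$, weights $\lambda_i>0$ which are constant on each $I_k$, a set $\cR$ of nonzero finitely supported integer vectors on $I$, and forms $R_i^n\in\cZ$, with the following properties.
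\begin{enumerate}[\rm(a)]
\item $\|R^n_i\|\le\lambda_i$ and $\sum_k\log|I_k|\sum_{i\in I_k}\lambda_i<\infty$.
\item For each $r\in\cR$ we have $\sum_ir_iR_i^n=0$ for all large $n$.
\item There are no forms $\widetilde R^n_i\in\cZ$ such that
\[\sum_ir_i\widetilde R_i^n=0\ \ (r\in\cR,\ n\in\N),\qquad\sup_{n,k}\sum_{i\in I_k}\|\widetilde R_i^n\|<\infty,\qquad\lim_n\|\widetilde R_i^n-R_i^n\|=0\ \ (i\in I).\]
\end{enumerate}
\end{theorem}

The proof uses Enflo's method of traces \cite{En}, in the dyadic form which Szankowski used for lattices \cite{Sz}. The additional requirement is that the lattice be defined by only \emph{two} partitions. This allows us to place it in $\cZ$ by the following lemma, a version of Varopoulos' results on Littlewood tensors (see \cite{Va,Pi}).

\begin{lemma}\label{littlewood}
Let $\Omega$ be a finite set with the uniform probability. Let $\cF_0,\cF_1$ be partitions of $\Omega$, each into cells of equal size, which together separate points. Give $\K^\Omega$ the norm
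\begin{equation}\label{norm}
\|f\|=\max_{\epsilon=0,1}\E\Big[\big(\E[\,|f|^2\mid\cF_\epsilon]\big)^{1/2}\Big].
\end{equation}
Then there are operators $J:\K^\Omega\to\cZ$ and $P:\cZ\to\K^\Omega$ with $PJ=\mathrm{Id}$, $\|J\|\le12$ and $\|P\|\le2$.
\end{lemma}

\begin{proof}
We may assume that both partitions have the same cell size. Indeed, pass to $\Omega\times D_0\times D_1$ for suitable finite sets $D_0,D_1$, with the cells $F\times D_0\times\{d\}$, $F\in\cF_0$, and $F\times\{d\}\times D_1$, $F\in\cF_1$. Functions on $\Omega$ keep their norm, and averaging over the permutations of $D_0$ and $D_1$ is a contractive projection onto them.

Regard $f$ as a matrix $(f_{ab})$, with rows indexed by $\cF_0$, columns indexed by $\cF_1$, and zeros at empty intersections. Up to a fixed factor, \eqref{norm} is $\max(\operatorname{row}f,\operatorname{col}f)$, where $\operatorname{row}f$ and $\operatorname{col}f$ are the sums of the Euclidean norms of the rows and of the columns. Let $Jf$ be block diagonal, with one block $2^{-|\Omega|}\sigma f$ for each $\sigma\in\{\pm1\}^\Omega$. Let $PA=\sum_\sigma\sigma A_\sigma$, where $A_\sigma$ is the corresponding diagonal block of $A$, restricted to $\Omega$. Products are entrywise. Then $PJ=\mathrm{Id}$. Littlewood's inequality $\operatorname{row}A,\operatorname{col}A\le\sqrt2\|A\|$ gives $\|P\|\le\sqrt2$.

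Let $f$ be real, and let $\gamma_{ab},\gamma_{ab}'$ be independent standard Gaussian variables. For sign vectors we have $|y_az_b-y_a'z_b'|^2\le2|y_a-y_a'|^2+2|z_b-z'_b|^2$. Comparing signs with Gaussians and using the Sudakov--Fernique inequality, we get
\[\E_\sigma\max_{y,z}\sum\sigma_{ab}f_{ab}y_az_b\le\sqrt\pi\,\E\max_{y,z}\sum f_{ab}(\gamma_{ab}y_a+\gamma'_{ab}z_b)=\sqrt2(\operatorname{row}f+\operatorname{col}f).\]
The left side is the real norm of $Jf$. Complex arguments cost a factor of at most $2$, and so does a complex $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
\emph{The spaces.} Let $\mathbb F_j$ be the field with $16^j$ elements, and let $\Omega_j=\mathbb F_j^{64j}\times\mathbb F_j^{64j}$, with points $\omega_j=(\xi_j,\eta_j)$. Identify $\Omega_j$ with $\{0,1\}^{512j^2}$. Then $\Omega=\prod_{j\ge1}\Omega_j$ becomes $\{0,1\}^\N$, with the uniform probability and with bits $t_1,t_2,\dots$. We consider only the bits $t_k$ which lie outside $\Omega_1$, and we define $j(k)\ge1$ by requiring that $t_k$ be a bit of $\omega_{j(k)+1}$.

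Let $A_j$ be a $64j\times64j$ matrix over $\mathbb F_j$, depending on $\omega_{j+1}$ as follows. For each pair $(k,e)$ with $j(k)=j$ and $e\in\{0,1\}$, reserve a separate entry. This is possible because $1024(j+1)^2\le(64j)^2$. That entry is $0$ if $t_k=e$ and $1$ otherwise. The unreserved entries are $0$.

Let $G_n$ be the space of functions of $\omega_1,\dots,\omega_n$, with the norm $\|\cdot\|_n$ given by \eqref{norm}. Here $\cF_\epsilon$ is generated by
\[\omega_j\quad(j\le n,\ j\equiv\epsilon\bmod2)\qquad\text{and}\qquad\xi_j+A_j\eta_j\quad(j\le n,\ j\not\equiv\epsilon\bmod2),\]
with $A_n$ replaced by the matrix all of whose entries are $1$. A cell is a product of points and of affine subspaces $\{\xi_j+A_j\eta_j=y\}$, and the matrices which occur are constant on it. So Lemma \ref{littlewood} applies and gives $J_n:G_n\to\cZ$ and $P_n:\cZ\to G_n$. Note that $\E|f|\le\|f\|_n$.

\emph{The vectors.} Fix $(k,e)$, put $j=j(k)$, and let $(a,b)$ be the reserved entry. A \emph{test set} for $(k,e)$ is a level set $E$ of the map $\omega\mapsto(\xi_j(a),(\eta_j(c))_{c\neq b})$. It has measure $\mu_j=16^{-64j^2}$. If $A_j(a,b)=1$, then $E$, viewed in $\Omega_j$, meets each subspace $\{\xi_j+A_j\eta_j=y\}$ in exactly one point. If $A_j(a,b)=0$, then $y(a)$ is constant on $E$, so $E$ meets at most the fraction $16^{-j}$ of these subspaces.

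Let $I_k$ be the set of all $i=(k,e,E,\chi)$, where $E$ is a test set for $(k,e)$ and $\chi$ is a Walsh function of $t_1,\dots,t_{k-1}$. Thus $|I_k|=2^k/\mu_j$. Put
\[v_i=2^{1-k+j}\mu_j^{1/2}\,\chi\,1_{E\cap\{t_k=e\}},\qquad w_i=2^{-j}\mu_j^{-1/2}\,\chi\,1_{E\cap\{t_k\ne e\}}.\]
We claim that
\begin{equation}\label{vw}
\|v_i\|_n\le\frac{2^{1-j}}{|I_k|}\quad(n>j),\qquad\quad|\E[fw_i]|\le2^{-j}\|f\|_n\quad(n\ge1,\ f\in G_n).
\end{equation}
Let $\cF$ be the partition with $\epsilon\equiv j+1$, and suppose first that $n>j$. The cells of $\cF$ which meet $E\cap\{t_k=e\}$ have total measure at most $16^{-j}$. By Cauchy--Schwarz, the corresponding term of $\|1_{E\cap\{t_k=e\}}\|_n$ is at most $4^{-j}\mu_j^{1/2}$. The set $E$ is measurable for the other partition, so the other term is at most $\mu_j\le4^{-j}\mu_j^{1/2}$. This proves the first estimate. The second follows from the conditional Cauchy--Schwarz inequality, because $\E[1_{E\cap\{t_k\ne e\}}\mid\cF]\le\mu_j$ if $n>j$, and $\E[1_E\mid\cF]=\mu_j$ if $n=j$. If $n<j$, it holds because $E$ is independent of $f$.

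The functions $v_i$, $i\in I_k$, have rational values, and they span over $\mathbb Q$ all rational functions of $t_1,\dots,t_k$. Let $\cR$ be the set of all nonzero finitely supported integer vectors $r$ with $\sum r_iv_i=0$. For $i\in I_k$ put $\lambda_i=24\cdot2^{-j(k)}/|I_k|$. Put $R_i^n=J_nv_i$ if $n>j(k)$, and $R^n_i=0$ otherwise. Then (b) is clear. Property (a) holds because there are $O(j^2)$ indices $k$ with $j(k)=j$, and $\log|I_k|=O(j^3)$ for each of them.

\emph{The traces.} Suppose that $\widetilde R_i^n$ are as in (c), and let $M$ be the supremum appearing there. Since all the relations hold, the formula $T_nv_i=P_n\widetilde R_i^n$ defines a $\mathbb Q$-linear map from the locally constant rational functions on $\Omega$ into $G_n$. Put
\[\beta_k(T_n)=\sum_H\E[1_H\,T_n1_H],\]
where $H$ runs over the atoms of $t_1,\dots,t_k$. Let $H'$ be obtained from $H$ by changing $t_k$. Orthogonality of the Walsh functions gives
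\begin{equation}\label{trace}
\beta_{k-1}(T_n)-\beta_k(T_n)=\sum_H\E[1_{H'}\,T_n1_H]=\sum_{i\in I_k}\E[w_i\,T_nv_i].
\end{equation}
By \eqref{vw}, this has modulus at most $2^{1-j(k)}M$. For fixed $n$ and large $k$ we have $\beta_k(T_n)=2^{-k}\sum_F(T_n1_F)|_F$, where $F$ runs over the atoms of $\omega_1,\dots,\omega_n$. Hence $\lim_k\beta_k(T_n)=0$. Since $\sum_k2^{-j(k)}<\infty$, there is a $k$ with $|\beta_k(T_n)|\le1/2$ for all $n$.

On the other hand, $\E|T_nv_i-v_i|\le2\|\widetilde R_i^n-R^n_i\|\to0$ for $i\in I_k$ and $n>j(k)$. Therefore $\lim_n\beta_k(T_n)=\sum_H\E1_H=1$, a contradiction.
\end{proof}

\section{Negative results for higher powers of $c_0$}\label{czero}

We shall encode the system of Theorem \ref{system} in the contact points of a multilinear form. The notation $I_k,\lambda_i,\cR,R^n_i$ is kept throughout this section.

\subsection{Admissible random points}
Since all factors are now $c_0$, the moments of a random contact point have to decay. We arrange this with random signs which are linear functions of the point but are only weakly correlated with its coordinates.

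\begin{lemma}\label{link}
For odd $N\ge3$ there are a bilinear form $G$ and a functional $\sigma$ on $\ell_\infty^N$, and a random pair $(a,b)$ in the unit ball, distributed as $(-a,-b)$, such that
\[|G(x,y)|^2\le(N^2-1)(N^2-|\sigma(y)|^2)\qquad(\|x\|,\|y\|\le1),\]
and such that $G(a,b)=N^2-1$, $\sigma(b)=\pm1$ and $\|\E[\sigma(b)b]\|=1/N$.
\end{lemma}

\begin{proof}
If $\K=\R$, put $\sigma(y)=\sum y_l$ and $G(x,y)=N\langle x,y\rangle-\sigma(x)\sigma(y)$. Let $a=b$ be uniform among the sign vectors with sum $\pm1$. The form $G$ is positive semidefinite. We have $G(x,x)\le N^2-1$ on sign vectors, and hence on the ball. Now apply Cauchy--Schwarz.

If $\K=\C$, put $G(x,y)=N\sqrt{N^2-1}\,x_1(y_1+y_2)/2$ and $\sigma(y)=N(y_1-y_2)/(2\ii)$. The inequality follows from the parallelogram law. Take $a=\epsilon e_1$ and $b=\epsilon(e^{\ii\epsilon'\theta}e_1+e^{-\ii\epsilon'\theta}e_2)$, where $\sin\theta=1/N$ and $\epsilon,\epsilon'$ are independent uniform signs.
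\end{proof}

Call a positive sequence $(\Lambda_k)_{k\ge1}$ \emph{rapid} if $\Lambda_k=O(3^{-5k^2})$, and write $\Lambda=\sum\Lambda_k$. Every summable positive sequence becomes rapid after grouping consecutive terms.

\begin{lemma}\label{chain}
Let $(\Lambda_k)$ be rapid. There are a trilinear form $U$ on $c_0$, a number $K>0$, functionals $\tau_k$ with $\|\tau_k\|\le9^k$, and an admissible random point $(a,b,c)$, such that
\begin{equation}\label{chainineq}
|U(x,y,z)|+\frac12\sum_k\Lambda_k|\tau_k(y)|^2\le K+\frac\Lambda2\qquad(x,y,z\in\B),
\end{equation}
and such that $U(a,b,c)=K$, $\tau_k(b)=\pm1$ and $\|\E[\tau_k(b)b]\|=9^{-k}$. The vector $\E[\tau_k(b)b]$ is finitely supported.
\end{lemma}

\begin{proof}
For $m\ge1$ take $G_m$, $\sigma_m$ and independent pairs $(a^m,b^m)$ from Lemma \ref{link} with $N=3^m$, and put $C_m=9^m-1$. Let $\sigma_0$ be the identity of $\K$, and let $b^0$ be an independent uniform sign. Split $x$ into blocks $x^1,x^2,\dots$, split $y$ into blocks $v^0,v^2,\dots$, and split $z$ into blocks $v^1,v^3,\dots$, of the matching sizes. Put
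\[\Lambda'_{2k}=\Lambda_k,\qquad\Lambda'_{2k-1}=0,\qquad\eps_m=\sum_{l\ge m}\Lambda'_l\,C_{m+1}\cdots C_l .\]
Then $\eps_m-\eps_{m+1}C_{m+1}=\Lambda_m'$ and $\sum_m27^m\eps_m\le3\sum_ll\,3^{l(l+1)}\Lambda_l'<\infty$. Define
\[U=\sum_{m\ge1}\eps_m\sigma_{m-1}(v^{m-1})G_m(x^m,v^m),\qquad K=\sum_m\eps_mC_m,\qquad\tau_k(y)=\sigma_{2k}(v^{2k}).\]
With $t_m=|\sigma_m(v^m)|\le3^m$, Lemma \ref{link} and the arithmetic-geometric mean inequality give
\[t_{m-1}|G_m(x^m,v^m)|\le C_m+\tfrac12C_m(t_{m-1}^2-1)-\tfrac12(t_m^2-1).\]
Multiplying by $\eps_m$ and summing proves \eqref{chainineq}.

The random point is given by $v^m=b^m$ and $x^m=\sigma_{m-1}(b^{m-1})a^m$. By independence and symmetry, $\E[x^m\otimes v^l\otimes v^{l'}]=0$ unless $\{l,l'\}=\{m-1,m\}$. In that case it is, up to the order of the factors, $\E[\sigma_{m-1}(b^{m-1})b^{m-1}]\otimes\E[a^m\otimes b^m]$, whose projective norm is at most $3^{1-m}$. So the point is admissible. The other assertions follow from Lemma \ref{link}.
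\end{proof}

Let $S=(S_k)$ be a sequence of operators from $c_0$ into finite-dimensional $\ell_1$ spaces, and suppose that
\[\Gamma_S(\xi):=\sum_k\|S_k\xi\|^2/\Lambda_k\le\Lambda\qquad(\xi\in\B).\]
Then $V_S(\xi,y,\eta)=\sum_k\tau_k(y)\langle S_k\xi,\eta^k\rangle$ is a trilinear form on $c_0$, where $\eta=(\eta^k)$ is split into blocks. On $\B^3$, for every scalar $s$,
\begin{equation}\label{V}
|sV_S(\xi,y,\eta)|\le\frac12\sum_k\Lambda_k|\tau_k(y)|^2+\frac{|s|^2}2\,\Gamma_S(\xi).
\end{equation}
Call a random $\xi\in\B$ \emph{adapted} to $S$ if it is symmetric, its coordinates are weakly null in $L_2$, and $\|S_k\xi\|=\Lambda_k$ for all $k$. Take such a $\xi$ independent of $(a,b,c)$, and put $\eta^k=\tau_k(b)\,\overline{\sgn}\,S_k\xi$, with signs taken coordinatewise. Then
\begin{equation}\label{adm}
V_S(\xi,b,\eta)=\Lambda,\qquad\text{and}\qquad\big((a,\xi),\,b,\,(c,\eta)\big)\ \text{ is admissible.}
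\end{equation}
Indeed, $\E[\xi\otimes b\otimes c]$ and $\E[a\otimes b\otimes\eta]$ vanish because $\xi$ is symmetric. The array $\E[\xi\otimes b\otimes\eta^k]$ is the tensor product of $\E[\tau_k(b)b]$ and $\E[\xi\otimes\overline{\sgn}\,S_k\xi]$. The latter lies in the unit ball of $c_0\pten c_0$ by weak nullity, so the sum over $k$ converges absolutely.

\subsection{The real case}

\begin{theorem}\label{realthree}
The real space $\full3c_0$ is not SSD.
\end{theorem}

\begin{proof}
\emph{Encoding the relations.} Take one tower for each $i\in I$, and write $\xi=(\xi^i)_{i\in I}$ for a sign vector on $I\times\Tw$. For $r\in\cR$ choose $l_r$ with $\|r\|_\infty<2^{l_r}$, and reserve a window $W_r=\{t_r,\dots,t_r+l_r\}$ with $t_r\ge1$. Let $h_r(\xi)=0$ if the vector
\[\Big(\sum_{t\in W_r}2^{-t}\Delta_t(\xi^i)\Big)_{i\in\supp r}\]
is a multiple of $r$, and let $h_r(\xi)=1$ otherwise. This is an even function of finitely many coordinates. Its constant $C_{h_r}$ in Lemma \ref{cube}, for $q=1$, does not depend on $t_r$. Choose the windows disjoint and so far out that $\sum_r2^{-t_r}(1+C_{h_r})<\infty$. Call $(i,t)$ \emph{free} if it lies in none of the sets $\supp r\times W_r$. Put
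\[\gamma(\xi)=\sum_{(i,t)\text{ free}}\lambda_i2^{-t}|\Delta_t(\xi^i)|+\sum_{r\in\cR}2^{-t_r}h_r(\xi).\]
Expand $\sum_ig(\xi^i)R^n_i$ by \eqref{defect}. The window of $r$ contributes at most $C2^{-t_r}$ in norm. It contributes nothing if $h_r(\xi)=0$ and $\sum_ir_iR_i^n=0$. Hence, uniformly in $\xi$,
\begin{equation}\label{realest}
\Big\|\sum_ig(\xi^i)R_i^n\Big\|\le C\gamma(\xi)+o(1)\qquad(n\to\infty).
\end{equation}

Apply Lemma \ref{cube} with $q=1$ to each term of $\gamma$. The resulting constants are summable. Grouping the terms gives a rapid sequence $(\Lambda_k)$ and operators $S_k$ such that $\|S_k\xi\|\le\Lambda_k$ and $\sum_k\|S_k\xi\|=\Lambda-\gamma(\xi)$ on sign vectors. Thus $\Gamma_S\le\Lambda-\gamma$ there.

Choose the pairs of signs $(s_t,s'_{t+1})$ independently for each free $(i,t)$ and for each set $\supp r\times W_r$, uniformly subject to the vanishing of the corresponding term of $\gamma$. Then choose each triple uniformly, given its sum. The resulting random $\xi$ is symmetric, and its support is $\{\gamma=0\}$. Any finite set of coordinates is independent of each of the others, with finitely many exceptions. So $\xi$ is adapted to $S$.

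\emph{The forms.} Put $T((x,\xi),y,(z,\eta))=U(x,y,z)+V_S(\xi,y,\eta)$ and $M=K+\Lambda$. By \eqref{chainineq} and \eqref{V}, $|T|\le M-\gamma(\xi)/2$ when $\xi$ is a sign vector. The mean $u$ of the random point \eqref{adm} satisfies $T(u)=\|T\|=M$. Add a further copy of $c_0$ to each of the last two factors, with variables $y'$ and $z'$, on which the random point is zero. Put
\[T_n=T+\delta\sum_ig(\xi^i)R_i^n(y',z').\]
For a small fixed $\delta>0$, \eqref{realest} gives $\|T_n\|\le M+o(1)$. Also $T_n(u)=M$. If the space were SSD, there would be forms $T_n'$ with $T_n'(u)=\|T_n'\|=M$ and $\|T_n'-T_n\|\to0$.

\emph{Extracting an exact solution.} Fix $n$, and write $T'=T_n'$. For $X$ in the first factor, let $R(X)\in\cZ$ be the restriction of $T'(X,\cdot,\cdot)$ to the two new copies of $c_0$. Averaging over $(y',z')\mapsto(-y',-z')$ shows that
\[|T'(X,Y,Z)|+\|R(X)\|\le M\]
for all $X,Y,Z\in\B$ such that $Y$ and $Z$ vanish on the new copies. Let $(X,Y,Z)$ be in the support of the random point. It is a contact point of $T'$, so $R(X)=0$. Replacing $X$ by $X-X_je_j$ gives $|X_j|\,\|R(e_j)\|\le X_jT'(e_j,Y,Z)$, and the right sides sum to $M$. Therefore the forms $\widetilde R_i^n=\delta^{-1}R(e_{i,0})$ satisfy $\sum_i\|\widetilde R_i^n\|\le M/\delta$. Also $\|\widetilde R_i^n-R_i^n\|\le\|T_n'-T_n\|/\delta$.

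Comparing $X=(a,\xi)$ with $(a,-\xi)$, we see that $R(0,\xi)=0$ whenever $\gamma(\xi)=0$. This includes all $\xi$ whose towers are perfect. Changing the sign of one tower and using Lemma \ref{tower}, we get $R(0,\xi)=\delta\sum_ig(\xi^i)\widetilde R^n_i$ for every $\xi\in\B$.

Given $r\in\cR$, use the binary digits of $|r_i|$ to prescribe the defects of $\xi^i$ in $W_r$, and let all other defects be zero. This produces a $\xi$ with $\gamma(\xi)=0$ and $g(\xi^i)=2^{1-t_r-l_r}r_i$ for all $i$. Hence $\sum_ir_i\widetilde R^n_i=0$, contrary to Theorem \ref{system}(c).
\end{proof}

\subsection{The complex case}
Over $\C$ a single contact point controls only the sum of the squares of the norms $\|\widetilde R_i^n\|$. We therefore use two families of contact points. The first enforces the relations. The second is built on a regular polygon and bounds the sum of the norms over each $I_m$.

\begin{theorem}\label{complexfour}
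The complex space $\full4c_0$ is not SSD.
\end{theorem}

\begin{proof}
Let $\xi\in\B$ be indexed by $I\times\{1,2\}$, and put $\xi_i^\pm=(\xi_{i,1}\pm\xi_{i,2})/2$. Then $|\xi_i^+|^2+|\xi_i^-|^2\le1$. Group the sets $I_m$ into finite unions $H_k$ such that $\Lambda_k=\sum_{i\in H_k}\lambda_i$ is rapid.

\emph{The first family.} Let $\mathcal M$ be the closed span of $\cR$ in $L_2(\lambda)$, and put $\gamma_1(\xi)=\dist(\xi^-,\mathcal M)^2$. Give $(i,l)$ the mass $\lambda_i/2$, and let $Q$ be the orthogonal projection onto $\{\xi:\xi^-\in\mathcal M\}$ in the resulting $L_2$ space. Put
\[S^1_k\xi=\big(\tfrac12\lambda_i(Q\xi)_{i,l}\big)_{i\in H_k,\ l=1,2}.\]
By Cauchy--Schwarz, $\Gamma_{S^1}(\xi)\le\|Q\xi\|_2^2\le\Lambda-\gamma_1(\xi)$. Choose $r\in\cR$ at random, each with positive probability. With independent uniform signs, put $\xi^-=\pm r/\|r\|_\infty$ and $\xi_i^+=\pm\ii(1-|\xi_i^-|^2)^{1/2}$. This vector has unimodular coordinates and is fixed by $Q$. The variables $\xi_i^+$ are orthogonal, and $\xi^-$ is finitely supported. So we obtain a random vector $\xi^{(1)}$ adapted to $S^1$.

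The operators $v\mapsto\sum v_iR_i^n$ on $L_2(\lambda)$ have norm at most $\sqrt\Lambda$. They tend to zero pointwise on $\mathcal M$, and hence uniformly on its compact subsets. Since $\B$ is compact in $L_2(\lambda)$, we have, uniformly in $\xi$,
\begin{equation}\label{est1}
\Big\|\sum_i\xi_i^-R_i^n\Big\|\le\sqrt{\Lambda\gamma_1(\xi)}+o(1).
\end{equation}

\emph{The second family.} Fix $m$, and put $N=|I_m|$ and $L_m=\sum_{i\in I_m}\lambda_i$. Let $(\omega_i)_{i\in I_m}$ be the $N$th roots of unity, and let $\kappa_N=\frac N2\sin\frac\pi{2N}\in[\frac12,1)$. For $|\zeta|=1$, let $s\in[0,\pi/N]$ be the angular distance from $\zeta$ to the nearest $N$th root of $-1$. Summing sines in arithmetic progression gives
\begin{equation}\label{polygon}
\frac{\kappa_N}N\sum_{i\in I_m}|\zeta-\omega_i|=\cos\frac s2 .
\end{equation}
Define an operator into $\ell_1^2$ by
\[F_m\xi=\kappa_N\Big(\sum_{i\in I_m}\lambda_i\xi_i^+,\ -\sum_{i\in I_m}\lambda_i\omega_i\xi_i^+\Big).\]
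For a suitable unimodular $\zeta$,
\[\frac{\|F_m\xi\|}{L_m}=\frac{\kappa_N}N\Big|\sum_i(\zeta-\omega_i)\xi_i^+\Big|\le\cos\frac s2-\frac{\kappa_N}{2N}\sum_i|\zeta-\omega_i|\,|\xi_i^-|^2 .\]
At most one $i$ satisfies $|\zeta-\omega_i|<1/N$. If there is one, then $s>\pi/(2N)$, and so $1-\cos(s/2)\ge cN^{-2}$. Consequently
\[1-\frac{\|F_m\xi\|}{L_m}\ge\frac cN\sum_i\Big(|\zeta-\omega_i|+\frac1N\Big)|\xi_i^-|^2\ge\frac c{\log N}\Big(\frac1N\sum_i|\xi_i^-|\Big)^2 .\]
The last step uses Cauchy--Schwarz and $\sum_i(|\zeta-\omega_i|+1/N)^{-1}\le CN\log N$. Put $\gamma_2(\xi)=\sum_m(L_m-\|F_m\xi\|)$. Another application of Cauchy--Schwarz, together with Theorem \ref{system}(a), gives
\begin{equation}\label{est2}
\Big\|\sum_i\xi_i^-R_i^n\Big\|\le\sum_i\lambda_i|\xi_i^-|\le C\sqrt{\gamma_2(\xi)}.
\end{equation}
Let $S_k^2$ be the direct sum of the $F_m$ with $I_m\subseteq H_k$. Then $\Gamma_{S^2}\le\Lambda-\gamma_2$.

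Independently for each $m$, choose a uniform $N$th root $\zeta_m$ of $-1$ and a uniform sign $\epsilon_m$. Put $\xi_{i,1}=\xi_{i,2}=\epsilon_m\overline{\sgn}(\zeta_m-\omega_i)$ for $i\in I_m$. By \eqref{polygon}, $\langle F_m\xi,\epsilon_m(\zeta_m,1)\rangle=L_m=\|F_m\xi\|$. So this random vector $\xi^{(2)}$ is adapted to $S^2$. Neither coordinate of $F_m\xi^{(2)}$ vanishes, because each has modulus at most $\kappa_NL_m<L_m$. Hence
\begin{equation}\label{leaves}
\overline{\sgn}\,F_m\xi^{(2)}=\epsilon_m(\zeta_m,1).
\end{equation}

\emph{The forms.} The four variables are
\[X=(x^1,x^2,\xi,x_*),\quad Y=(y^1,y^2,y_*),\quad Z=(z^1,z^2,\eta^{(1)},\eta^{(2)},z_*),\quad w=(w_0,\dots,w_4),\]
where $x_*,y_*,z_*$ are scalars. Put
\begin{align*}
T={}&\frac{w_0}2\big(U(x^1,y^1,z^1)+U(x^2,y^2,z^2)\big)+\frac{w_3+w_4}2\,x_*y_*z_*\\
&+\frac{w_1+w_2}2\,V_{S^1}\Big(\xi,\frac{y^1+y^2}2,\eta^{(1)}\Big)+\frac{w_1-w_2}2\,V_{S^2}\Big(\xi,\frac{y^1-y^2}2,\eta^{(2)}\Big).
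\end{align*}
Let $h(w)=(w_3-w_4)/2$ and $M=K+\Lambda+1$. By \eqref{chainineq}, \eqref{V} and the parallelogram law,
\begin{equation}\label{gap}
|T|\le M-\tfrac12\min(\gamma_1(\xi),\gamma_2(\xi))-\tfrac12|h(w)|^2 .
\end{equation}
Let $\epsilon,\epsilon'$ be further independent uniform signs. Associate $\eta^{(1)},\eta^{(2)}$ with $\xi^{(1)},\xi^{(2)}$ as in \eqref{adm}. Choose each of the following random points with probability $1/2$:
\begin{gather*}
\big((a,a,\xi^{(1)},\epsilon),\ (b,b,\epsilon'),\ (c,c,\eta^{(1)},0,\epsilon\epsilon'),\ (1,1,1,1,1)\big),\\
\big((a,-a,\xi^{(2)},\epsilon),\ (b,-b,\epsilon'),\ (c,c,0,\eta^{(2)},\epsilon\epsilon'),\ (1,1,-1,1,1)\big).
\end{gather*}
Moments involving exactly one or two starred coordinates vanish, so this random point is admissible by \eqref{adm}. Its mean $u$ satisfies $T(u)=\|T\|=M$. Add new variables $y',z'$ to the second and third factors as before, and put
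\[T_n=T+\delta\,h(w)\sum_i\xi_i^-R_i^n(y',z').\]
For small $\delta>0$, \eqref{est1}, \eqref{est2} and \eqref{gap} give $\|T_n\|\le M+o(1)$. Also $T_n(u)=M$. If the space were SSD, there would be forms $T_n'$ with $T_n'(u)=\|T_n'\|=M$ and $\|T'_n-T_n\|\to0$.

\emph{Extracting an exact solution.} Fix $n$, and write $T'=T_n'$. Let $R(X)\in\cZ$ be the form $(y',z')\mapsto T'(X,y',z',e_3-e_4)$, and put $\widetilde R_i^n=\delta^{-1}R(e_{i,1}-e_{i,2})$. Then $\|\widetilde R_i^n-R^n_i\|\le\|T_n'-T_n\|/\delta$.

Let $(X,Y,Z,w)$ be in the support of the random point, and let $y',z'\in B_{c_0}$. Put $A=T'(\cdot,Y,Z,\cdot)$ and $B=T'(\cdot,y',z',\cdot)$. Averaging over a sign as in the real case gives $\|A+tB\|\le M$ for all complex $|t|\le1$. Hence $B(X,w)=0$, and $(X,w)$ is a contact point of every $A+tB$. The numbers in Lemma \ref{contact}(a) are real for all such $t$. It follows that $B(X,e_l)=0$ for $0\le l\le4$, and that these numbers do not depend on $t$. Applying Lemma \ref{contact}(b) for all $|t|\le1$, we conclude that
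\begin{equation}\label{R}
R(X)=0,\qquad\|R(e_j)\|\le C\sqrt{\alpha_j}\quad(j\in I\times\{1,2\}).
\end{equation}
Here $\alpha_j=X_jT'(e_j,Y,Z,w)\ge0$, $\sum_j\alpha_j\le M$, and $C$ depends only on $M$.

For each $r\in\cR$, the first family contains two points whose first components differ only in the sign of $\xi^-=\pm r/\|r\|_\infty$. So \eqref{R} gives $\sum_ir_i\widetilde R_i^n=0$.

Finally, fix $m$ and put $N=|I_m|$. In the second family, freeze all random choices except $(\epsilon_m,\zeta_m)$. This leaves $2N$ points of the support. By \eqref{leaves}, $(Y,Z,w)$ then varies only in two coordinates of $Z$, which equal $\epsilon_m(\zeta_m,1)$ times a fixed sign. Let $j=(i,l)$ with $i\in I_m$, and write $\zeta_m=\omega_ie^{\ii\theta}$, where $\theta\in\{\pi/N,3\pi/N,\dots,2\pi-\pi/N\}$. We have $\sgn(\zeta_m-\omega_i)=\ii\omega_ie^{\ii\theta/2}$. Therefore the average of $\alpha_j$ over $\epsilon_m$ has the form
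\[\overline{\sgn}(\zeta_m-\omega_i)\,(p_j\zeta_m+p_j')=A_j\sin\frac\theta2+B_j\cos\frac\theta2,\]
with coefficients which do not depend on $\theta$. Its mean over all $\theta$ is $A_j/(2\kappa_N)$, by \eqref{polygon}. Hence $A_j\ge0$ and $\sum_jA_j\le2M$. Its mean over the two extreme values of $\theta$ is $A_j\sin(\pi/2N)$. So $\alpha_j\le2A_j/N$ at one of our $2N$ points, and \eqref{R} gives
\[\sum_{j\in I_m\times\{1,2\}}\|R(e_j)\|\le C\sum_j\sqrt{A_j/N}\le C\sqrt M .\]
Thus $\sup_{n,m}\sum_{i\in I_m}\|\widetilde R_i^n\|<\infty$, contrary to Theorem \ref{system}(c).
\end{proof}

\section{Consequences and characterizations}\label{class}

Recall that $\sym nX$ is the subspace of symmetric tensors in $\full nX$. The following form of a standard complementation argument goes in the other direction.

\begin{lemma}\label{embed}
If $n\le p\le\infty$, then $\full nX_p$ embeds isometrically into both $\sym nX_p$ and $\pol nX_p$.
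\end{lemma}

\begin{proof}
Write $X_p$ as the $\ell_p$-sum of $n$ copies of itself, with inclusions $\iota_k$ and projections $\rho_k$. With independent uniform signs $\epsilon_k$, put
\[\Phi(x_1\otimes\dots\otimes x_n)=n^{-n/p}\,\E\Big[\epsilon_1\cdots\epsilon_n\Big(\sum_k\epsilon_k\iota_kx_k\Big)^{\otimes n}\Big].\]
This is a contraction for both symmetric norms. Given an $n$-linear form $A$, let $\widetilde A$ be the symmetrization of $n^{n/p}A(\rho_1\cdot,\dots,\rho_n\cdot)$. H\"older's inequality on the permutation group gives $\|\widetilde A\|\le\|A\|$, since $n\le p$. As $\widetilde A\circ\Phi=A$, the map $\Phi$ is isometric for both norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The spaces in (a) are SSD by \cite{DK,DKLM}, and those in (b) by \cite[Section 6]{DR}. Case (c) is in Theorem \ref{positive}. Case (d) follows from that theorem and Lemma \ref{embed}.

Conversely, suppose that the product is SSD. Then so is the product of any subfamily of the factors. We have $\sum1/p_i<1$, since otherwise the diagonal tensors span $\ell_1$ isometrically. Propositions \ref{small} and \ref{realtwo} show that all $p_i>2$. If $\K=\R$, Proposition \ref{realtwo} also shows that the $p_i$ are all finite or all infinite. This settles $n=2$. If $n\ge3$, Theorem \ref{three} shows that all $p_i=\infty$. Theorems \ref{realthree} and \ref{complexfour} then leave only (d).
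\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $p\le n$, the tensors $e_j^{\otimes n}$ span $\ell_1$ isometrically in both spaces. Let $p>n$. By Lemma \ref{embed}, $\sym nX_p$ is SSD exactly when $\full nX_p$ is, and this condition is also necessary for $\pol nX_p$. In the complex case it is sufficient, by \cite[Section 6]{DR} for $n=2$ and by Theorem \ref{positive} for $n=3$.

It remains to exclude the real space $\pol2X_p$ with $p>2$. Choose a strictly positive $a\in S_{X_p}\cap\ell_2$, with $a_1=1$ if $p=\infty$. Put $P(x)=\sum a_j^{p-2}x_j^2$ if $p<\infty$, and $P(x)=x_1^2$ if $p=\infty$. The tensor $u=\sum a_j^2e_j\otimes e_j$ is the average of $x\otimes x$ over all sign changes $x$ of $a$. Hence $\|u\|=1$ and $P\in D(u)$. Every $P'\in D(u)$ equals $1$ at all these points, so
\[1=P'(a-a_me_m)+a_m^2P'(e_m),\]
and therefore $P'(e_m)\ge0$. Following \cite{DR}, consider $P_m(x)=P(x)-x_m^2$. Then $\|P_m\|\le1$ and $P_m(u)\to1$, but $P_m(e_m)\to-1$. So \eqref{FP} fails.
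\end{proof}

\section{Further remarks}\label{remarks}

\subsection*{Finite-dimensional factors}
Rueda Zoca \cite{RZ2} proved that $E\pten c_0$ is SSD when $E$ is finite-dimensional and smooth. Smoothness is not needed. As in the proof of Theorem \ref{positive}, an almost norming sequence in $\mathcal L(E,\ell_1)$ has a subsequence of the form $T+L_n+o(1)$, where $T\in D(u)$ and $\|Tv\|+\limsup_n\|L_nv\|\le\|v\|$. Lemma \ref{dom} then applies with $\Pi=\mathrm{Id}$.

\subsection*{Schur multipliers}
By Grothendieck's theorem, $\cZ^*=(c_0\pten c_0)^{**}$ is isomorphic to the space of bounded Schur multipliers on $\mathcal L(\ell_2)$; see \cite{Pi2}. The construction of Section \ref{unstable} has the following consequence.

\begin{corollary}
The space of Schur multipliers fails the approximation property.
\end{corollary}

\begin{proof}
The block diagonal forms give a complemented copy of $\ell_1(\cZ)$ in $\cZ$. By Lemma \ref{littlewood}, $Y=(\bigoplus_nG_n^*)_{\ell_\infty}$ is therefore isomorphic to a complemented subspace of $\cZ^*$. Fix a free ultrafilter $\mathcal U$ on $\N$. For a locally constant $f$ on $\Omega$, define $\hat f\in Y$ and $\check f\in Y^*$ by $\hat f=(\E[f\,\cdot\,])_n$ and $\check f(y)=\lim_{\mathcal U}y_n(f)$. For $T\in\mathcal L(Y)$ put $\beta_k(T)=\sum_H\check1_H(T\hat1_H)$, where $H$ runs over the atoms of $t_1,\dots,t_k$. As in \eqref{trace},
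\[\beta_{k-1}(T)-\beta_k(T)=\sum_{i\in I_k}\check v_i(T\hat w_i).\]
By \eqref{vw}, $\sum_{i\in I}\|\check v_i\|\|\hat w_i\|<\infty$. So $\beta=\lim_k\beta_k$ exists and is continuous for the topology of uniform convergence on compact sets. Clearly $\beta(\mathrm{Id})=1$.

For $y\in Y$, the vectors $\sum_H\check1_H(y)\hat1_H$ converge in norm as $k\to\infty$, by the same estimate. For large $k$, their $n$th coordinate is $2^{-k}$ times a functional independent of $k$. So the limit is zero, and $\beta$ vanishes on all operators of rank one. Hence $Y$ fails the approximation property.
\end{proof}

\end{document}
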